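# Exact shape of the ideal Fermi gas anomaly in every dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Below two dimensions the ideal Fermi gas shows humps in its chemical potential and specific heat and a trough in its isothermal sound velocity. This picture rests on limiting expansions and on numerical curves at selected dimensions $d$. We prove it for every real $d>0$ and all temperatures. For $d<2$ each of the three quantities has exactly one stationary point, and for $d\ge2$ each is strictly monotonic. The specific heat at constant pressure has no anomaly in any dimension. The trough always lies at a lower temperature than both humps, and both humps grow strictly as $d$ decreases. We also obtain the asymptotic positions and sizes of all three extrema as $d\to0$ and $d\to2$.

## 1. Introduction

Grether, de Llano and Solís [1] found that for $d<2$ the chemical potential $\mu$, the specific heat $C_V$ and the isothermal sound velocity $c_T$ of the ideal Fermi gas are non-monotonic in the temperature $T$. Lee [2] had earlier analyzed $\mu$ in arbitrary dimension at low temperature. The hump in $\mu$ was later shown to diverge as $d\to0$ and was interpreted through the exclusion principle [3,4]. Sevilla [5] treated power-law traps and tabulated the temperatures of the three extrema for three exponents. Johnston [6] computed curves in integer dimensions, including $C_P$ for $d=2,3$. A related peak occurs in the interacting one-dimensional Bose gas [7].

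Expansions at low and high $T$ show that an extremum exists when $d<2$. They cannot count the extrema, nor exclude them when $d\ge2$. Even the monotonicity of $C_V$ for integer $2\le d\le10$ was recently supported by numerical evaluation [8]. We know of no proof of the global shape of $C_V$.

We prove the following, at fixed density.

1. For $0<d<2$, each of $\mu$, $C_V$ and $c_T$ has exactly one stationary point at $T>0$. These are maxima at $T_\mu$ and $T_C$ and a minimum at $T_0$, with $T_0<\min(T_\mu,T_C)$.
2. For $d\ge2$, $\mu$ decreases strictly, while $C_V$ and $c_T$ increase strictly.
3. For every $d>0$, $C_P$ increases strictly.
4. The maxima of $\mu/E_F$ and $2C_V/dNk_B$ are strictly decreasing functions of $d\in(0,2)$.

Section 2 collects identities and expansions. Section 3 treats the chemical potential and the specific heats, and Sec. 4 the sound velocities. Both include the limits $d\to0$ and $d\to2$. Section 5 concludes.

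## 2. The Fermi gas in arbitrary dimension

### 2.1 Thermodynamic identities

Put $s=d/2$, $\varepsilon=1-s$, $\tau=T/T_F$ and $\alpha=\mu/k_BT$, and define
$$z=e^\alpha,\qquad p=\frac z{1+z},\qquad q=1-p,\qquad \ell=\ln(1+z).$$
A prime denotes $d/d\alpha$ and a dot denotes $d/d\ell$, so $g'=p\,\dot g$.

With $n(u)=(e^{u-\alpha}+1)^{-1}$, the Fermi functions [9] are
$$F_\sigma=\frac1{\Gamma(\sigma)}\int_0^\infty u^{\sigma-1}n\,du\quad(\sigma>0),\qquad F_\sigma'=F_{\sigma-1}.$$
Let $w=n(1-n)$, so that $\partial_\alpha w=-\partial_uw=(1-2n)w$. Write $\langle\cdot\rangle_\sigma$ for the average over $u>0$ with weight $u^{\sigma-1}w$, and set
$$M_\sigma=\langle u\rangle_\sigma=\frac{\sigma F_\sigma}{F_{\sigma-1}},\qquad Q_\sigma=1-M_\sigma',\qquad K_\sigma=M_\sigma Q_\sigma .$$
The index is omitted when $\sigma=s$.

With $C=C_V/Nk_B$, the standard formulas [1] read
$$\tau^{-s}=\Gamma(s+1)F,\qquad \frac\mu{E_F}=\tau\alpha,\qquad C=s(M_{s+1}-M),\qquad \frac{c_T^2}{c_T^2(0)}=\tau M. \tag{1}$$
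Thus $d\alpha/d\ln\tau=-M$, so $\alpha$ decreases as $T$ increases. Differentiation gives
$$\frac{d(\tau\alpha)}{d\tau}=\alpha-M,\qquad \frac{d(\tau M)}{d\tau}=-\tau\frac{d^2(\tau\alpha)}{d\tau^2}=K. \tag{2}$$
It also gives $(FC)'=F'K$. With $r=F'/F=s/M$, this means
$$C'=r(K-C),\qquad F\,(K-C)=\int_{-\infty}^\alpha FK'\,d\alpha . \tag{3}$$

Since $M_{s+1}'=s+1-sM_{s+1}/M$, we have
$$h\equiv Q_{s+1}=\frac CM,\qquad M_{s+1}=\frac{s+h}{s}M,\qquad 0<h<1. \tag{4}$$
The bounds follow from $M_{s+1}-M=\mathrm{Var}_s(u)/M>0$ and $M_\sigma'=\mathrm{Cov}_\sigma(u,1-2n)>0$.

If $c_S$ is the adiabatic sound velocity, then $C_P/C_V=c_S^2/c_T^2=M_{s+1}/M$. Hence
$$C_P/Nk_B=K_{s+1}. \tag{5}$$

For $s=1$ one has explicitly
$$F=\ell,\qquad M=\frac\ell p,\qquad Q=\frac\ell z,\qquad K=\frac{(\ell/2)^2}{\sinh^2(\ell/2)}. \tag{6}$$

### 2.2 Limiting forms

The fugacity and Sommerfeld expansions, which may be differentiated term by term, give
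$$M_\sigma=\sigma\left[1+2^{-\sigma}z+O(z^2)\right],\qquad M_\sigma=\alpha+\frac{(\sigma-1)\pi^2}{3\alpha}+O(\alpha^{-3}). \tag{7}$$
In particular, $K/s=1+\varepsilon2^{-s}z+O(z^2)$ and $C/s=1+\varepsilon2^{-s-1}z+O(z^2)$.

*Near $d=2$.* The Sommerfeld remainders are analytic in $s$, with bounds uniform on the complex disc $|s-1|\le\frac12$. By Cauchy's estimate, each differs from its value at $s=1$ by $O(\varepsilon)$ times its bound. Using (6), we obtain for large $\alpha$ and small $\varepsilon>0$
$$\begin{aligned}
\alpha-M&=\frac{\varepsilon\pi^2}{3\alpha}-\alpha e^{-\alpha}+O(\varepsilon\alpha^{-3}+e^{-\alpha}),&
\tau\alpha&=1+\frac{\varepsilon\pi^2}{6\alpha^2}+O(\varepsilon\alpha^{-4}+e^{-\alpha}/\alpha),\\
Q&=-\frac{\varepsilon\pi^2}{3\alpha^2}+\alpha e^{-\alpha}+O(\varepsilon\alpha^{-4}+e^{-\alpha}),&
\tau M&=1-\frac{\varepsilon\pi^2}{6\alpha^2}+O(\varepsilon\alpha^{-4}+e^{-\alpha}).
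\end{aligned} \tag{8}$$

*Near $d=0$.* Integration by parts gives
$$\tau^{-s}=\int_0^\infty u^sw\,du=p+sg,\qquad g=\int_0^\infty\frac{u^s-1}{s}\,w\,du. \tag{9}$$
Set $e^{-\alpha}=s\theta$, with $\theta$ in a compact subset of $(0,\infty)$, and let $s\to0$. The kernels $w,w',w''$ decay exponentially in $|u-\alpha|$ and have integrals $1,0,0$ over the whole line. Hence $g=\ln\alpha+o(1)$ and $g',g''=o(1)$. It follows that
$$\tau\sim\frac{e^\theta}{\ln(1/s)},\qquad M\to\frac1\theta,\qquad M'\to\frac1\theta,\qquad M_{s+1}=\alpha+o(1). \tag{10}$$

### 2.3 Moment inequalities for $d<2$

In this subsection $0<s<1$. Introduce $\delta=1-n/p\in(0,1)$. Then
$$u=\ln\Big(1+\frac{e^\ell\delta}{1-\delta}\Big),\qquad d\delta=\frac wp\,du=e^{u-\ell}(1-\delta)^2du .$$
At fixed $u$ we have $\dot\delta=-\delta(1-\delta)$ and
$$\frac d{d\ell}\langle g\rangle_\sigma=\langle\dot g\rangle_\sigma+2\,\mathrm{Cov}_\sigma(g,\delta). \tag{11}$$

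Let $I_j=\int_0^1u^jd\delta$, so that $M=I_s/I_{s-1}$ and $\Gamma(s+1)F=pI_s$. Define
$$x=-\frac{\dot I_{s-1}}{I_{s-1}},\quad X=\frac{\dot I_s}{I_s},\quad a=-\dot x,\quad b=-\dot X,\quad k=x+X=\frac{\dot M}M,\quad y=1-x-2X.$$
Differentiating at fixed $u$ gives
$$\begin{aligned}
2\langle\delta\rangle_s&=1-x,& 6\langle\delta^2\rangle_s&=(1-x)(2-x)+a,\\
2\langle\delta\rangle_{s+1}&=1+X,& 6\langle\delta^2\rangle_{s+1}&=(1+X)(2+X)-b .
\end{aligned} \tag{12}$$

Differentiating instead at fixed $\delta$ gives $x=\varepsilon\langle\chi\rangle_s$ and $X=s\langle\chi\rangle_{s+1}$, where $\chi=(1-e^{-u})/u$. This function is decreasing, with values in $(0,1)$. By (11),
$$0<x<\varepsilon,\qquad X>0,\qquad a>0,\qquad b>0 .$$

Next, $r=q+pX$ and $\dot r=-kr$. Together these give
$$y=z(kX-b). \tag{13}$$
Thus $y\to0$ as $z\to0$, while $\dot y=a+2b>0$. Therefore $0<y<zkX$, and
$$\omega\equiv\frac{M'}s=\frac{pk}r=\frac{zk}{1+zX}>\frac{ky}{X(1-X)}. \tag{14}$$

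We will twice use Khinchine's theorem [10]. It states that a random variable with a non-increasing density on $(0,\infty)$ has the law of $UW$, where $U$ is uniform on $(0,1)$ and $W\ge0$ is independent of $U$. Its $j$th moment is therefore $\mathbb EW^j/(j+1)$.

**Lemma.** *If $k\ge\frac13$, then $a+3b\ge kX-y/6$.*

*Proof.* We may assume $b<kX/3$. Let $[\cdot]$ denote the average with weight $u^{s-1}n$. Since $r=[1-n]=q+p[\delta]$, the mean of $\delta$ is $X$. Let $V$ be its variance and $V_3$ its third central moment.

For this weight, (11) holds with coefficient $1$ in front of the covariance. Using (13), we get
$$2V=X(1-X)-b=\frac{yr}p,\qquad \dot V=3V_3+(4X-2)V .$$
Take the logarithmic derivative of $y=2pV/r$ and use (13) again:
$$a+3b=kX+y\,(3V_3/V+4X+k-2). \tag{15}$$

The density of $\delta$ is proportional to $u^{s-1}/(q+p\delta)$, which is decreasing. Khinchine's theorem and the Cauchy–Schwarz inequality give $8X[\delta^3]\ge9[\delta^2]^2$. Equivalently,
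$$8XV_3\ge(3V-X^2)^2\ge V(9V-6X^2).$$
Since $2V>X(1-X-k/3)$, it follows that $3V_3/V\ge(27-63X-9k)/16$. The bracket in (15) is thus at least $(7k+X-5)/16\ge-\frac16$. ∎

## 3. Thermodynamic functions

### 3.1 Chemical potential

For $s\ge1$, Eqs. (4) and (6) give $Q>0$. Then $\alpha-M$ increases with $\alpha$ towards its limit $0$, so it is negative. By (2), $\mu$ is strictly decreasing and concave in $T$.

Now let $0<s<1$. Put $R=w(u)/w(0)=e^u(1-\delta)^2$ and $Z=\int_0^\infty u^{s-1}R\,du=e^\ell I_{s-1}$. Consider the convergent integral
$$\mathcal G(\ell,j)=\varepsilon\int_0^\infty u^{s-2}\left[1-(1-ju)^2R\right]du=Z\Big[\frac{s-M'}M+\varepsilon(2j-j^2M)\Big].$$
The second form follows by integrating the $j=0$ term by parts and using $\langle1-2n\rangle_s=(s-M')/M$. The maximum over $j$ occurs at $j=1/M$ and equals
$$G=ZQ/M .$$

Put $v=u/M$ and $A_i=\langle\delta^i(v-1)^2/v\rangle_s$. We have $\dot R=2\delta R$ and $\ddot R=(6\delta^2-2\delta)R$. By (12), $\langle\delta(v-1)\rangle_s=k/2$. At the maximum, therefore, $\partial_\ell\partial_j\mathcal G=-2\varepsilon Zk$, while $dj/d\ell=-k/M$. Hence
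$$\dot G=-\frac{2\varepsilon Z}MA_1<0,\qquad \ddot G=\frac{\varepsilon Z}M\left(2A_1-6A_2+2k^2\right). \tag{16}$$

By (7), $Q\to1$ as $\alpha\to-\infty$, and $Q<0$ for large $\alpha$. So $Q$ has exactly one zero $\alpha_0$, and it is simple. Call the corresponding temperature $T_0$.

It follows that $\alpha-M$ rises from $-\infty$ until $\alpha_0$ and then falls towards $0$. It has exactly one zero $\alpha_\mu$, and $\alpha_\mu<\alpha_0$.

To compare dimensions, write (9) as
$$\big\|(\mu/E_F+\tau\Lambda)_+\big\|_s=1,$$
where $\Lambda$ is a standard logistic variable and $\|Y\|_s=(\mathbb EY^s)^{1/s}$. The left side increases strictly with $\mu$. By Lyapunov's inequality it also increases strictly with $s$. We have proved:

**Theorem 1.** *For $d\ge2$, $\mu(T)$ is strictly decreasing and concave. For $d<2$ it has exactly one stationary point, a maximum at $T_\mu$, and exactly one inflection point, at $T_0<T_\mu$. At each $T/T_F>0$, the ratio $\mu/E_F$ decreases strictly with $d$.*

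*Limit $d\to2$.* Put $L=\ln(1/\varepsilon)$. By (8), $\alpha-M$ changes sign between $L+\frac32\ln L$ and $L+\frac52\ln L$. Therefore
$$\frac{T_\mu}{T_F}\sim\frac1L,\qquad \frac{\mu_{\max}}{E_F}-1\sim\frac{\pi^2(2-d)}{12L^2}. \tag{17}$$

*Limit $d\to0$.* At $\alpha=0$ one has $F=(1-2^{1-s})\zeta(s)$. For $\alpha=s\theta$ with $\theta$ bounded, (9) then gives
$$\tau^{-s}=\tfrac12+\tfrac s2\left[\tfrac\theta2+\ln\tfrac\pi2-\gamma\right]+o(s),\qquad M\sim2s,$$
where $\gamma$ is Euler's constant. The zero of $\alpha-M$ has $\theta\to2$, so
$$\frac{T_\mu}{T_F}\sim\frac{2e^{\gamma-1}}\pi\,4^{1/d},\qquad \frac{\mu_{\max}}{E_F}\sim\frac{2e^{\gamma-1}}\pi\,d\,4^{1/d}. \tag{18}$$
This is the rate of the divergence discussed in [3]. The same exponential factor was noted in [5] for the temperature at which $\mu$ vanishes.

### 3.2 Specific heat at constant volume for $d<2$

In view of (3), we first determine the shape of $K$. We show that *every stationary point of $K$ with $K>0$ is a strict local maximum.*

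Write $K=G\,M^2/Z$. The logarithmic $\ell$-derivative of $M^2/Z$ is
$$\lambda=3k-1-X=2x-y,\qquad\text{with}\quad\dot\lambda=-3a-2b .$$
Equation (16) and the Cauchy–Schwarz inequality $(k/2)^2\le A_1\langle\delta v\rangle_s$ give
$$\dot K=M(Q\lambda-2\varepsilon A_1),\qquad 2A_1\ge\frac{k^2}{1+X}. \tag{19}$$

Consider a stationary point with $Q>0$, and put $\rho=\varepsilon/Q$. There $\lambda=2\rho A_1>0$, so $\frac13<k<1$ and $y<2x$. Moreover,
$$\rho k^2\le(3k-1-X)(1+X)\le\tfrac94k^2,$$
so $\rho\le\frac94$. By (16), the quantity to be shown negative is
$$\Phi\equiv\frac{d^2\ln K}{d\ell^2}=\lambda(1-\lambda)-\rho(6A_2-2k^2)-3a-2b .$$

To bound $A_2$, put $f=\delta(1-1/v)$, so that $A_2=\langle f^2\rangle_{s+1}$. In the average $\langle\cdot\rangle_{s+1}$, Eq. (12) gives
$$\langle f\rangle=\frac k2,\qquad 6\,\mathrm{Cov}(f,\delta)=\frac{k(3-2k+X)}2-a-b,\qquad 6\,\mathrm{Var}\,\delta=\frac{1-X^2}2-b .$$
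For any real $t$, the inequality $\mathrm{Var}(f-t\delta)\ge0$ now yields
$$\Phi\le\lambda(1-\lambda)-\rho B_t-(3-2\rho t)\,a-\big(2-\rho t(2-t)\big)\,b, \tag{20}$$
where
$$B_t=tk(3-2k+X)-\frac{k^2}2-\frac{t^2(1-X^2)}2 .$$

*Case $1\le\rho\le\frac94$.* Take $t=1/\rho$. The last two terms of (20) are negative. Drop them and maximize over $k$:
$$\begin{aligned}
\Phi&<-\Big(7-\frac\rho2\Big)k^2+(6+5X)k-2-3X-X^2+\frac{1-X^2}{2\rho}\\
&\le\Big(\frac{18}{14-\rho}+\frac1{2\rho}-2\Big)+\Big(\frac{30}{14-\rho}-3\Big)X+\Big(\frac{25}{28-2\rho}-1-\frac1{2\rho}\Big)X^2 .
\end{aligned}$$
The first coefficient is convex in $\rho$ and negative at $\rho=1$ and $\rho=\frac94$. The other two increase with $\rho$ and are negative at $\frac94$. Hence $\Phi<0$.

*Case $\rho<1$.* Take $t=1$. Then
$$B_1=\tfrac12(1-k)(5k-1)+X\left(k+\tfrac12X\right)>0,$$
so $\Phi<0$ if $\lambda\ge1$. Suppose that $\lambda<1$.

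We first bound $\rho$ from below. Substitute $X=(1-x-y)/2$ and $k=(1+x-y)/2$ in (14). This shows that $(1-x)\omega\ge7y/4$ provided
$$1-8y+7y^2+22xy-x^2\ge0 .$$
The left side is concave in $x$, and $x$ lies in $[y/2,\,1-y]$. Its values at the endpoints are $1-8y+\frac{71}4y^2>0$ and $16y(1-y)>0$, so the condition holds.

Now $Q=1-s\omega$, so $\rho<1$ means $\omega<1$. Since $\varepsilon>x$,
$$\frac1\rho=1+\frac s\varepsilon(1-\omega)\le\frac{1-(1-x)\omega}x\le\frac{1-7y/4}x. \tag{21}$$
In particular, $\rho\ge x$ and $x+7y/4<1$. Together with $2x-y<1$, this gives $x<\frac{11}{18}<\frac58$.

Put $J=kX-y/6$. Since $3-2\rho\ge(2-\rho)/3$, Eq. (20) and the Lemma give
$$-6\Phi\ge\rho(6B_1-2J)+4J-6\lambda(1-\lambda).$$
In terms of $x$ and $y$,
$$4J=(1-y)^2-x^2-\tfrac23y,$$
$$6B_1-2J=4(1-x^2)\left(1-\tfrac74y\right)+y\left(\tfrac73+9x-7x^2-2y\right).$$
The last bracket exceeds $2$, because $y<2x$ and $x<\frac57$. By (21), $\rho(6B_1-2J)\ge4x(1-x^2)+2xy$. Therefore
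$$\begin{aligned}
-42\Phi&\ge7\left[1-8x+23x^2-4x^3+\left(\tfrac{10}3-22x\right)y+7y^2\right]\\
&=\left(7y-11x+\tfrac53\right)^2+\tfrac{38}9-\tfrac{58}3x+40x^2-28x^3\\
&\ge\tfrac{38}9-\tfrac{58}3x+\tfrac{45}2x^2 .
\end{aligned}$$
The last step uses $x<\frac58$. The final quadratic has discriminant $\frac{3364}9-380<0$. So $\Phi<0$ in this case too.

*Shape of $C$.* On $(-\infty,\alpha_0)$ the function $K$ is positive. It initially increases, by (7), and it vanishes at $\alpha_0$. All its stationary points there are strict maxima, so it has exactly one, at some $\alpha_K$.

By (3), $F(K-C)$ rises from zero until $\alpha_K$ and then falls strictly until $\alpha_0$. For $\alpha\ge\alpha_0$ it is negative, since $K\le0<C$. Hence $C'$ has exactly one zero $\alpha_C$, which is simple and lies in $(\alpha_K,\alpha_0)$. As $\alpha$ increases, $C$ rises from $s$ to its maximum and then falls to $0$.

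*Dependence on $d$.* We use the classical method of counting sign changes [11]. Fix $\alpha=\alpha_C$, and put $B=M_{s+1}-M_s=C/s>1$ and $A=M_s-Bs$. Integration by parts gives $\langle u(1-2n)\rangle_\sigma=\sigma$, so
$$M_\sigma-A-B\sigma=\langle\psi\rangle_\sigma,\qquad \psi=u(1-B+2Bn)-A .$$

The function $u(1-B+2Bn)$ is log-concave while it is positive and decreasing afterwards, so $\psi$ is unimodal. Also $\langle\psi\rangle_s=\langle u\psi\rangle_s=0$, which forces at least two sign changes. Thus $\psi$ has the sign pattern $-,+,-$.

Subtract from $u^\beta$ its chord through the two zeros of $\psi$. This does not change $\langle u^\beta\psi\rangle_s$, and it makes the integrand one-signed. Convexity gives $\langle u^\beta\psi\rangle_s<0$ for $-s<\beta<0$. Concavity gives $\langle u^\beta\psi\rangle_s>0$ for $0<\beta<1$.

For $0<\sigma<s$ we therefore have $M_\sigma<A+B\sigma$ and $M_{\sigma+1}>A+B(\sigma+1)$. Hence $M_{\sigma+1}-M_\sigma>B$.

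**Theorem 2.** *For $0<d<2$, $C_V(T)$ has exactly one stationary point, a maximum at $T_C>T_0$. It crosses the classical value $dNk_B/2$ exactly once. The maximum of $2C_V/dNk_B$ decreases strictly with $d$.*

*Limit $d\to2$.* The function $C$ is analytic near $(s,\ell)=(1,0)$. By (3), (6) and (7), $C/s=1+\varepsilon\ell/4-\ell^2/36$ up to terms of third order in $(\varepsilon,\ell)$. The implicit function theorem gives a stationary point at $\ell\sim9\varepsilon/2$. By Theorem 2 it is the only one, so
$$\frac{T_C}{T_F}\sim\frac4{9(2-d)},\qquad \max\frac{2C_V}{dNk_B}-1\sim\frac9{64}(2-d)^2 . \tag{22}$$

*Limit $d\to0$.* By (10), $K-C\to(\theta-1)/\theta^2$. The maximum therefore has $\theta\to1$, and
$$\frac{T_C}{T_F}\sim\frac e{\ln(2/d)},\qquad \max\frac{2C_V}{dNk_B}=\ln\frac2d-1+o(1). \tag{23}$$

### 3.3 Specific heat at constant pressure, and the case $d\ge2$

Differentiating (4) gives $Mh'=s(1-h)-(s+h)M'$. With $\omega=M'/s$, this yields for every $s>0$
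$$K_{s+1}'=(s+h)^2(\varphi-\omega),\qquad \varphi=\frac{(1-h)(s+2h)}{(s+h)^2}. \tag{24}$$

We first prove $\omega>\varphi$ for $0<s<1$. By (7), $\omega/\varphi\to2(s+1)/(s+2)>1$ as $z\to0$. It is therefore enough to show that $(\omega/\varphi)'>0$ wherever $\omega=\varphi$, since there can then be no first such point.

At a point where $\omega=\varphi$, define
$$\nu=\frac h{s+h},\qquad \kappa=\frac{1-h}{s+h},\qquad t=\frac{1-\nu}{1+\nu},\qquad \eta=\frac{1+X}k,\qquad \xi=\eta-1 .$$
Then $\omega=\kappa(1+\nu)$ and $s=(1-\nu)/(\kappa+\nu)$. The condition $K_{s+1}'=0$ reads $h'=-h(1-h)/M_{s+1}$, so
$$M\frac{\varphi'}\varphi=s\Big(\nu+\frac{2\nu^2\kappa}{1+\nu}\Big).$$
On the other hand, $K'=M'Q-MM''$ and (19) give
$$M\frac{\omega'}\omega\ge(1-s\omega)(\eta-2)+\frac{1-s}\eta .$$
Subtract the two right sides and multiply by $\eta(\kappa+\nu)$. It remains to prove that
$$\Delta=\nu\xi(\xi-1+\nu)-(1-\nu^2)+\kappa\left[\nu^2(\xi-t)^2+tS\right]>0,\qquad S=\frac{1+3\nu}{1+\nu}. \tag{25}$$

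Put $m=M/s-1=p(1-X)/r$. By (14),
$$\eta=\frac m\omega+\frac{2X}k>\frac{m+2}\omega-\frac2m . \tag{26}$$

*Case $\nu\le\frac14$.* We have $M'=s\varphi<1-h$, so $K>C$. Thus $\alpha<\alpha_C$, and $C>s$ by Sec. 3.2. This says $h>1/(1+m)$, or $m>\kappa/\nu$. Hence
$$\xi>\frac m\omega-1>\frac1{\nu(1+\nu)}-1>\frac1\nu-2 .$$
Also $tS\ge1-\nu$, and $s<1$ gives $\kappa>1-2\nu$. Therefore
$$\Delta>(1-2\nu)\Big(\frac1\nu-3+\nu\Big)-3\nu(1-\nu)\ge\frac58-\frac9{16}>0 .$$

*Case $\nu>\frac14$.* Under $\langle\cdot\rangle_{s+1}$, the variable $n$ has mean $(1-r)/2$ and a decreasing density, proportional to $u^s$. Khinchine's theorem and Jensen's inequality give
$$\frac{1+m}{1+\kappa}=\frac{F_{s+1}}{F_s}=\Big\langle\frac1{1-n}\Big\rangle_{s+1}\ge\sum_{j\ge0}\frac{(1-r)^j}{j+1}=\frac{(1+m)\ln(1+m)}m .$$
We also have $\ln(1+m)\ge3m(m+2)/(m^2+6m+6)$. Indeed, the difference vanishes at $m=0$ and has derivative $m^4/[(1+m)(m^2+6m+6)^2]$. Consequently
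$$\kappa\le\frac{m(m+3)}{3(m+2)}\le\frac m2 .$$

These two bounds show that $(m+2)/(2\kappa)$ is at least $\frac43+\frac2m$ and at least $1+\frac1\kappa$, respectively. Since $1/\omega=(1+t)/(2\kappa)$, Eq. (26) gives
$$\zeta\equiv\xi-t>\frac13+\frac t\kappa,\qquad\text{and hence}\qquad\zeta^2>\frac{4t}{3\kappa}.$$
In terms of $\zeta$,
$$\Delta=\nu(1+\nu\kappa)\zeta^2+\nu(1-\nu)t\zeta-\nu^2t^2+\kappa tS-t(1+\nu)^2 .$$
Inserting the two bounds on $\zeta$,
$$\frac\Delta t>\frac P\kappa+S\kappa-1-\frac{5\nu}3-\nu^2t,\qquad P=\frac{\nu(7-2\nu+3\nu^2)}{3(1+\nu)} .$$
Here $\nu t<\frac13$, and
$$PS-\frac{7\nu}3=\frac{\nu^2(5-10\nu+9\nu^2)}{3(1+\nu)^2}>0 .$$
So $\Delta/t>2\sqrt{7\nu/3}-1-2\nu$. This function of $\nu$ is concave, and it is positive at $\nu=\frac14$ and $\nu=1$. This proves (25).

We have shown $K_\sigma'<0$ for $1<\sigma<2$, and (6) gives the same for $\sigma=1$.

Now suppose that $K_s'<0$ everywhere, for some $s\ge1$. By (3), $K<C$, so $C'<0$ and $M'>1-h>s\varphi$. By (24), $K_{s+1}'<0$. Induction gives
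$$K_\sigma'<0\qquad\text{for all }\sigma\ge1. \tag{27}$$
Together with (3) and (5), this proves:

**Theorem 3.** *For every $d>0$, $C_P$ increases strictly with $T$. For every $d\ge2$, $C_V$ increases strictly with $T$ and stays below $dNk_B/2$.*

## 4. Sound velocities

### 4.1 Isothermal velocity

By (2), the slope of $c_T^2/c_T^2(0)$ with respect to $\tau$ is $K$. Its sign was found in Sec. 3.1, and its monotonicity for $d\ge2$ is (27). Hence:

**Theorem 4.** *For $d\ge2$, $c_T^2$ is strictly increasing and convex in $T$. For $d<2$, $c_T$ has exactly one stationary point, a minimum. It lies at the inflection point $T_0$ of $\mu$, and $T_0<\min(T_\mu,T_C)$.*

This ordering agrees with the three cases tabulated in [5].

*Limit $d\to2$.* By (8), $Q$ changes sign between $L+\frac52\ln L$ and $L+4\ln L$, where $L=\ln(1/\varepsilon)$. Thus
$$\frac{T_0}{T_F}\sim\frac1L,\qquad 1-\frac{c_T^2(T_0)}{c_T^2(0)}\sim\frac{\pi^2(2-d)}{12L^2}. \tag{28}$$

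*Limit $d\to0$.* By (10), the zero of $Q$ has $\theta\to1$. Thus
$$\frac{T_0}{T_F}\sim\frac{c_T^2(T_0)}{c_T^2(0)}\sim\frac e{\ln(2/d)}. \tag{29}$$

### 4.2 Adiabatic velocity

At fixed density, $c_S^2$ is proportional to the internal energy, so its slope is proportional to $C_V$. By Theorems 2 and 3, it is strictly convex in $T$ for $d\ge2$. For $d<2$ it has exactly one inflection point, at $T_C$.

## 5. Conclusions

The anomaly of Ref. [1] occurs if and only if $d<2$. It consists of exactly one extremum in each of $\mu$, $C_V$ and $c_T$, and it never appears in $C_P$. The proofs use only the power-law form of the density of states. They therefore cover any dispersion $|\mathbf k|^\beta$, with $s=d/\beta$.

As $d\to2$ the features disappear at opposite ends of the temperature axis. The trough and the hump in $\mu$ move to $T=0$, while the hump in $C_V$ moves to $T=\infty$.

As $d\to0$, the ratio $T_C/T_0$ tends to $1$, and the hump in $\mu$ grows as $d\,4^{1/d}$. For the depth of the trough we have obtained the limits (28) and (29), but we have not proved that it varies monotonically with $d$ between them.
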